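\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D_0}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Duality and the spectrum of a self-similar\\[3pt]
Sturm--Liouville operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Sabot determined, for every blow-up, whether a
self-similar Sturm--Liouville operator on the line or the half-line has pure
point or continuous spectrum. We give a short proof of his theorem which uses
neither complex dynamics nor a bound on the orbits of the renormalization map.
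The main step relies on an involution of each cell that exchanges length and
mass.

\medskip
\noindent{\bf AMS classification:} 34L10 (34B24, 28A80)

\medskip
\noindent{\bf Key words:} Sturm--Liouville operators, Krein strings,
self-similar measures, absence of eigenvalues.

\bigskip

This text is about the operator $\frac{d}{dm}\frac{d}{dx}$, where $m$ is a
self-similar measure on $[0,1]$, extended to a line or a half-line along a
sequence $\w$ called the blow-up. Its spectral type was found by Sabot
\cite{S}, and we know of no other proof. He studies a renormalization map of
the complex projective plane. He uses a formula of \cite{S-ids} for the density
of states in terms of the Green function of this map, a normal families
argument, and the description of the essential spectrum in \cite{S-blow}. The
hardest step is to exclude eigenvalues from the support of the density of
states. For this he proves that the corresponding orbits are bounded, and then
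compares the norms of solutions on neighbouring cells along a subsequence of
scales.

We replace this step by a symmetry argument. Each cell has an involution which
exchanges $dx$ and $dm$, and hence exchanges the two energies $\int f'^2dx$ and
$|\lambda|\int f^2dm$ of a solution. For an eigenfunction, the difference $q_n$
of these energies on the $n$-th cell of the blow-up tends to $0$. The symmetry
gives $|q_{n+1}|\ge(1-2\eps_n)|q_n|$ with $\sum\eps_n<\infty$, so $q_n$ vanishes
at a finite level. This forces $\lambda$ to be an eigenvalue of a bounded cell.
For such $\lambda$ there are two explicit solutions, and their geometric decay
settles the rest. Only general facts on Sturm--Liouville operators are quoted
in the proof; they are listed in section 1.

Several ingredients come from earlier work. The recursion for the propagator,
the explicit eigenfunctions, and the idea of comparing their norms in finite
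and infinite volume are from \cite{S}. Proposition \ref{p.dos} is a variant of
\cite[proposition 1]{S-blow} and uses the same copying argument. Proving
completeness by a lower bound on a projection is in the spirit of Teplyaev's
work on the Sierpi\'nski gasket \cite{T}. The involution is Krein's duality of
strings \cite{KK} composed with a reflection, and we do not claim it as new:
one of its consequences, the equality of the non-zero Neumann and Dirichlet
eigenvalues of a cell, appears in \cite{S} and in Arzt \cite{A}. Reflections
were used to exclude eigenvalues of Schr\"odinger operators by Jitomirskaya and
Simon \cite{JS} and by Hof, Knill and Simon \cite{HKS}. What seems to be new is
the recursion for $q_n$ in section 4.

\section{Definitions and results}

Let $I=[0,1]$ and $0<\alpha<1$. We put
\[
\delta=\frac{\alpha}{1-\alpha},\qquad \gamma=\frac1{\alpha(1-\alpha)},\qquad
\Psi_1(x)=\alpha x,\qquad \Psi_2(x)=\alpha+(1-\alpha)x .
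\]
Let $m$ be the probability measure on $I$ with
$m=p_1(\Psi_1)_*m+p_2(\Psi_2)_*m$, where $p_1=1-\alpha$ and $p_2=\alpha$. This
choice of weights is hypothesis (H) of \cite{S}. The measure $m$ has full
support and no atoms.

For a blow-up $\w=(\w_1,\w_2,\dots)$, $\w_i\in\{1,2\}$, set
\[
\Phi_n=\Psi_{\w_1}^{-1}\circ\dots\circ\Psi_{\w_n}^{-1},\qquad
I_n=\Phi_n(I),\qquad I_\infty=\bigcup_{n\ge0}I_n .
\]
The measures $(p_{\w_1}\cdots p_{\w_n})^{-1}(\Phi_n)_*m$ on the increasing
intervals $I_n$ are compatible. They define a measure on $I_\infty$, still
called $m$. The interval $B_n=\overline{I_{n+1}\setminus I_n}$ lies to the right
of $I_n$ if $\w_{n+1}=1$ and to its left otherwise, and its length and mass are
at least $\min(\delta,\delta^{-1})$. So $I_\infty$ is a half-line with a left
endpoint if $\w$ is eventually $1$, a half-line with a right endpoint if $\w$
is eventually $2$, and $\R$ otherwise. Each infinite end has infinite mass.

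All functions are real, and $\|\cdot\|$ is the norm of $L^2=L^2(I_\infty,m)$. We
write $Lg=h$ when $g$ is $C^1$ and $dg'=h\,dm$. Let $H_n^+$ and $H_n^-$ be the
realizations of $L$ in $L^2(I_n,m)$ with Neumann and Dirichlet conditions. Let
$H_\infty^\pm$ be $L$ on the set of $g\in L^2$ such that $Lg\in L^2$ and the
Neumann ($+$) or Dirichlet ($-$) condition holds at the endpoint of $I_\infty$,
if there is one. Its spectrum is denoted by $\Sigma^\pm$. On $\R$ the sign plays
no role and is dropped. If $\nu_n^\pm$ counts the eigenvalues of $H_n^\pm$, the
density of states is defined, as in \cite{S}, as the vague limit
\[
\mu=\lim_{n\to\infty}2^{-n}\nu_n^\pm ,
\]
which is the same for both signs.

\begin{thm}[Sabot {\cite[theorem 1.1]{S}}]\label{t.main}
\leavevmode

(i) Let $\w$ be eventually $1$.
\begin{itemize}
\item If $\delta>1$, then $H^+_\infty$ has pure point spectrum and no eigenvalue
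in $\supp\mu$, while $H^-_\infty$ has no eigenvalue and $\Sigma^-=\supp\mu$.
\item If $\delta<1$, the same holds with $+$ and $-$ exchanged.
\end{itemize}

(ii) If $\w$ is eventually $2$, the statements of (i) hold with $\delta^{-1}$ in
place of $\delta$.

(iii) If $\w$ is not eventually constant, then $H_\infty$ has no eigenvalue and
$\Sigma=\supp\mu$.
\end{thm}

The reflection $x\mapsto1-x$ changes $\delta$ into $\delta^{-1}$, exchanges the
letters $1$ and $2$, and preserves the boundary conditions and $\mu$. So we may
assume $\delta\ge1$. The pure point assertions then concern exactly the
following situation:
\begin{quote}
(P) $\delta>1$, and $I_\infty$ has either a left endpoint with the Neumann
condition or a right endpoint with the Dirichlet condition.
\end{quote}

We use the following classical facts, which do not depend on self-similarity
(see \cite{KK,ET}).
\begin{itemize}
\item A solution of the equation $(E_\lambda)$: $Lg=\lambda g$ exists and is
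unique for given data $(g,g')$ at one point, and $(g,g')$ is entire in
$\lambda$. The Wronskian of two solutions is constant.
\item $H_n^\pm$ is self-adjoint and non-positive, with discrete simple spectrum.
\item (Weyl's limit point criterion.) If at each infinite end some solution of
$Lg=0$ is not square integrable, then $H_\infty^\pm$ is self-adjoint and the
compactly supported functions of its domain form a core. Here $g=1$ is such a
solution.
\end{itemize}
Integration by parts on the core and passage to the closure give
\begin{equation}\label{energy}
\int_{I_\infty}g'^2\,dx=-\int_{I_\infty}g\,Lg\,dm
\qquad\text{for all $g$ in the domain of }H^\pm_\infty .
\end{equation}

Self-similarity will be expressed through cells. The interval $I_n$ is an
$n$-cell. Every $n$-cell $C$ splits into two $(n-1)$-cells, its children: a left
one of length $\alpha|C|$ and mass $(1-\alpha)m(C)$, and a right one of length
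$(1-\alpha)|C|$ and mass $\alpha m(C)$. For each $n\in\Z$ the $n$-cells tile
$I_\infty$. If $C$ is an $n$-cell, the increasing affine map $\Phi_C:I\to C$
sends $m|_I$ to $m|_C/m(C)$, and
\begin{equation}\label{scale}
|C|\,m(C)=\gamma^n,\qquad L(g\circ\Phi_C)=\gamma^n(Lg)\circ\Phi_C .
\end{equation}
Thus transporting a function from one $n$-cell to another by the increasing
affine map commutes with $L$. We call the transported function a \emph{copy}.

\section{The propagator. The support of the density of states}

\subsection{The renormalization equation}

Let $\left(\begin{smallmatrix}a(\lambda)&b(\lambda)\\
c(\lambda)&d(\lambda)\end{smallmatrix}\right)$ be the propagator of
$(E_\lambda)$ across $I$, that is, the matrix sending the data $(g,g')$ at $0$
to the data at $1$. It has determinant $1$. Write $a_n=a(\gamma^n\lambda)$ for
$n\in\Z$, and similarly $b_n,c_n,d_n$. By \eqref{scale}, the propagator across
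an $n$-cell $C$ is
\begin{equation}\label{prop}
\begin{pmatrix}a_n&|C|\,b_n\\ |C|^{-1}c_n&d_n\end{pmatrix}.
\end{equation}
So $\lambda$ is an eigenvalue of $H_n^+$ if and only if $c_n=0$, and of $H_n^-$
if and only if $b_n=0$. Multiply the propagators of the two children of an
$(n+1)$-cell. With $t_n=\alpha a_n+(1-\alpha)d_n$, the result is
\begin{equation}\label{rec}
b_{n+1}=t_nb_n,\qquad c_{n+1}=\gamma t_nc_n,\qquad
a_{n+1}=a_n^2+\delta^{-1}b_nc_n=\alpha^{-1}t_na_n-\delta^{-1}.
\end{equation}
We set
\[
Z=\{\lambda<0:\ b_nc_n=0\text{ for some }n\ge0\}.
\]

\begin{lem}\label{l.diag}
If $\delta>1$, $\lambda<0$ and $b_nc_n=0$, then $b_n=c_n=0$ and
$|a_n|\le\delta^{-1}$.
\end{lem}

\begin{proof}
The zeros of $bc$ are eigenvalues of $H_0^\pm$, so they do not accumulate at
$0$. Hence $b_jc_j\ne0$ for $j$ near $-\infty$. Take the largest $j<n$ with
$b_jc_j\neq0$. By \eqref{rec} we have $t_j=0$ and $a_{j+1}=-\delta^{-1}$, and
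then $b_i=c_i=0$ and $a_{i+1}=a_i^2$ for all $i>j$.
\end{proof}

\subsection{The support of $\mu$}

Let $\DD$ be the space of compactly supported $g$ such that $Lg\in L^2$ and
$g=g'=0$ at the endpoint of $I_\infty$, if there is one.

\begin{propos}\label{p.dos}
(i) A real $\lambda$ belongs to $\supp\mu$ if and only if for every $\eps>0$
some $g\in\DD$ satisfies
\begin{equation}\label{quasi}
\|(L-\lambda)g\|<\eps\|g\| .
\end{equation}

(ii) If $H^\pm_\infty$ has no eigenvalue, then $\Sigma^\pm=\supp\mu$.
\end{propos}

\begin{proof}
Put $U=(\lambda-\eps,\lambda+\eps)$.

(i) If $\lambda\in\supp\mu$, then $\nu_n^-(U)\ge3$ for large $n$. Some non-zero
combination of three corresponding Dirichlet eigenfunctions has zero derivative
at both ends of $I_n$. Extended by $0$, it belongs to $\DD$ and satisfies
\eqref{quasi}.

Conversely, let $g\in\DD$ satisfy \eqref{quasi} and be supported in $I_n$. Then
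$g=g'=0$ at both ends of $I_n$. For $r\ge n$, the copies of $g$ on the $2^{r-n}$
$n$-cells of $I_r$, extended by $0$, lie in the domain of $H_r^-$. They live on
different cells, so every non-zero function of their span satisfies
\eqref{quasi}. Such a function cannot be orthogonal to all eigenfunctions of
$H_r^-$ with eigenvalue in $U$. Hence $\nu_r^-(U)\ge2^{r-n}$, and
$\mu(\overline U)\ge2^{-n}>0$.

(ii) Since $\DD$ lies in the domain of $H_\infty^\pm$, part (i) gives
$\supp\mu\subset\Sigma^\pm$. Let $\lambda\in\Sigma^\pm$. It is not an eigenvalue,
so it is not isolated in $\Sigma^\pm$, and the spectral subspace of $U$ contains
a plane. Inequality \eqref{quasi} holds on the unit circle of this plane.
Approximating a basis in the graph norm, we get a plane of compactly supported
functions of the domain with the same property. Belonging to $\DD$ is at most
one more linear condition on this plane. So some $g\in\DD$ satisfies
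\eqref{quasi}, and $\lambda\in\supp\mu$.
\end{proof}

\section{The pure point spectrum on a half-line}

In this section $\delta>1$. We first describe the solutions of $(E_\lambda)$ for
$\lambda\in Z$, for an arbitrary blow-up.

Let $\lambda<0$ and $n\ge0$ satisfy $b_nc_n=0$. Number the $n$-cells $C_j$ from
left to right, with $C_0=I_n$, and let $\|\cdot\|_j$ be the norm of
$L^2(C_j,m)$. Let $f^+$ and $f^-$ be the solutions on $I_\infty$ with data
$(1,0)$ and $(0,1)$ at the left end of $C_0$. By lemma \ref{l.diag}, the
propagator across every $n$-cell is $\operatorname{diag}(a_n,a_n^{-1})$. So the
data of $f^+$ and $f^-$ at the left end of $C_j$ are $(a_n^j,0)$ and
$(0,a_n^{-j})$.

\begin{lem}\label{l.decay}
There are numbers $w_j>0$ such that
\begin{equation}\label{decay}
\|f^+\|_j=w_j\|f^+\|_0,\qquad \|f^-\|_j=w_j^{-1}\|f^-\|_0,\qquad
w_{j+1}\le\delta^{-1/2}w_j .
\end{equation}
\end{lem}

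\begin{proof}
On $C_j$, the function $f^+$ is $a_n^j$ times the copy of $f^+|_{C_0}$, and $f^-$
is $a_n^{-j}|C_j|/|C_0|$ times the copy of $f^-|_{C_0}$. Since
$|C_j|/|C_0|=m(C_0)/m(C_j)$, both equalities hold with
$w_j=|a_n|^j\,(m(C_j)/m(C_0))^{1/2}$.

Start from the smallest cell containing $C_j$ and $C_{j+1}$. For some $i\ge0$,
we reach $C_j$ by taking the left child once and then the right child $i$ times,
and we reach $C_{j+1}$ by the opposite choices. Thus
$m(C_{j+1})/m(C_j)=\delta^{1-i}\le\delta$. With $|a_n|\le\delta^{-1}$, this gives
the inequality.
\end{proof}

\begin{lem}\label{l.Z}
Let $\lambda\in Z$.

(i) $\lambda$ is an eigenvalue of $H_\infty^\pm$ in case (P), with eigenfunction
$f^\pm$, and in no other case.

(ii) $\lambda\notin\supp\mu$.
\end{lem}

\begin{proof}
(i) By \eqref{decay}, if $+\infty$ is an end of $I_\infty$, the solutions that are
square integrable there are the multiples of $f^+$. At $-\infty$ they are the
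multiples of $f^-$. So there is no eigenfunction on $\R$. The endpoint of a
half-line is an end of an $n$-cell. There $f^+$ satisfies only the Neumann
condition and $f^-$ only the Dirichlet condition.

(ii) Let $g\in\DD$ and $h=(L-\lambda)g$. The Wronskian of $f^+$ and $f^-$ is $1$,
and $d(fg'-f'g)=fh\,dm$ for $f=f^\pm$. Therefore
\[
-g(x)=f^+(x)\int_{y<x}f^-h\,dm+f^-(x)\int_{y>x}f^+h\,dm .
\]
The Cauchy--Schwarz inequality on each cell and \eqref{decay} give
\[
\|g\|_j\le2\,\|f^+\|_0\|f^-\|_0\sum_i\delta^{-|i-j|/2}\|h\|_i .
\]
Convolution with a summable sequence is bounded on $\ell^2$. So
$\|g\|\le K\|h\|$ with $K$ independent of $g$, and proposition \ref{p.dos}(i)
applies.
\end{proof}

\begin{thm}[The pure point case]\label{t.pp}
In case (P), the operator $H^\pm_\infty$ has a complete family of
eigenfunctions. Its set of eigenvalues is $Z$, which is disjoint from
$\supp\mu$.
\end{thm}

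\begin{proof}
Let $\Pi$ be the orthogonal projection on the closed span of the eigenfunctions
with eigenvalue in $Z$. By lemma \ref{l.Z}, it suffices to show that $\Pi$ is the
identity.

Let $g\in L^2$ have compact support. Take $n$ so large that $I_n$ contains this
support and the endpoint of $I_\infty$. Let $(e_k)$ be an orthonormal basis of
eigenfunctions of $H_n^\pm$, from which the constant is removed in the Neumann
case. The eigenvalue of $e_k$ is negative and satisfies $b_nc_n=0$, and $e_k$ is
a multiple of the corresponding $f^\pm$ on $I_n$. By lemmas \ref{l.decay} and
\ref{l.Z}, it extends to an eigenfunction $\tilde e_k$ of $H_\infty^\pm$ with
\[
\|\tilde e_k\|^2\le\sum_{j\ge0}\delta^{-j}=(1-\delta^{-1})^{-1}.
\]
The $\tilde e_k$ have distinct eigenvalues, so they are orthogonal. Bessel's
inequality on $I_\infty$ and Parseval's identity on $I_n$ give
\[
\|\Pi g\|^2\ge\sum_k\frac{\langle g,e_k\rangle^2}{\|\tilde e_k\|^2}
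\ge(1-\delta^{-1})\Big(\|g\|^2-\frac{(\int g\,dm)^2}{m(I_n)}\Big).
\]
As $n\to\infty$ we obtain $\|\Pi g\|^2\ge(1-\delta^{-1})\|g\|^2$. By density this
holds on all of $L^2$, so the projection $\Pi$ has no kernel.
\end{proof}

\section{The continuous spectrum}

The remaining cases rest on the following lemma.

\begin{lem}\label{l.key}
For every $\delta$ and every blow-up, each eigenvalue of $H_\infty^\pm$ belongs
to $Z$.
\end{lem}

Let us see that it completes the proof of theorem \ref{t.main}. Case (P) is
theorem \ref{t.pp}. If $\delta>1$ and (P) fails, lemmas \ref{l.key} and
\ref{l.Z}(i) show that there is no eigenvalue. If $\delta=1$ there is none
either, since $L=d^2/dx^2$. In both cases $\Sigma^\pm=\supp\mu$ by proposition
\ref{p.dos}(ii).

We first construct the symmetry. Fix $\lambda=-k^2$ with $k>0$, and let $V$ be
the two-dimensional space of solutions of $(E_\lambda)$ on $I_\infty$. For a
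compact interval $A=[u,v]\subset I_\infty$, define two quadratic forms on $V$:
\[
N_A(g)=\int_Ag'^2dx+k^2\!\int_Ag^2dm,\qquad
Q_A(g)=\int_Ag'^2dx-k^2\!\int_Ag^2dm=\big[gg'\big]_u^v .
\]
The last equality is an integration by parts. We use the same letters for the
associated symmetric bilinear forms, and write $N_n$, $Q_n$ when $A=I_n$.

\begin{lem}\label{l.dual}
For each $n\ge1$ there are a decreasing involution $\sigma_n$ of $I_n$, which
exchanges $I_{n-1}$ and $B_{n-1}$, and a linear involution $J_n$ of $V$, such
that for all $g\in V$ and $A\subset I_n$
\begin{equation}\label{dual}
N_A(J_ng)=N_{\sigma_nA}(g),\qquad Q_A(J_ng)=-Q_{\sigma_nA}(g).
\end{equation}
\end{lem}

\begin{proof}
The map $\sigma(x)=m([x,1])$ is a decreasing homeomorphism of $I$ which sends $m$
to $dx$. The self-similarity of $m$ gives
\[
\sigma\circ\Psi_1=\Psi_2\circ\sigma,\qquad \sigma\circ\Psi_2=\Psi_1\circ\sigma .
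\]
So $\sigma$ exchanges the children of $I$, and $\sigma\circ\sigma$ commutes with
$\Psi_1$ and $\Psi_2$. Since $\sigma\circ\sigma$ fixes $0$, it fixes the dense set
of points $\Psi_{i_1}\circ\dots\circ\Psi_{i_r}(0)$. Thus $\sigma$ is an
involution, and it also sends $dx$ to $m$.

Put $\sigma_n=\Phi_n\circ\sigma\circ\Phi_n^{-1}$ and
$\theta=(|I_n|/m(I_n))^{1/2}$. On $I_n$, the involution $\sigma_n$ sends $m$ to
$\theta^{-2}dx$ and $dx$ to $\theta^2m$. For $g\in V$, set
$h=\frac\theta k\,g'\circ\sigma_n$. For $x<y$ in $I_n$ we have
\[
h(y)-h(x)=\theta k\int_{\sigma_n(y)}^{\sigma_n(x)}g\,dm
=\frac k\theta\int_x^yg\circ\sigma_n\,dt .
\]
Hence $h'=\frac k\theta\,g\circ\sigma_n$, and
\[
h'(y)-h'(x)=-\frac k\theta\int_{\sigma_n(y)}^{\sigma_n(x)}g'\,dt
=-k^2\int_x^yh\,dm .
\]
So $h$ solves $(E_\lambda)$ on $I_n$. Let $J_ng\in V$ be its extension. The
formulas for $h$ and $h'$ show that $J_n^2g=g$, and that
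\[
\int_Ah'^2dx=k^2\int_{\sigma_nA}g^2dm,\qquad
k^2\int_Ah^2dm=\int_{\sigma_nA}g'^2dx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of lemma \ref{l.key}]
Let $f$ be an eigenfunction with eigenvalue $\lambda$. It is not constant, so
\eqref{energy} gives $\lambda=-k^2<0$ and $\int f'^2dx=k^2\int f^2dm<\infty$ on
$I_\infty$. We can therefore normalize $f$ so that
\[
N_n(f)\uparrow1,\qquad q_n:=Q_n(f)\to0 .
\]
Put $\eps_n=N_{B_n}(f)$, so that $\sum\eps_n\le1$, and put $f_n=J_nf$.

The pair $(f,f_n)$ is almost orthonormal for $N_n$. Indeed, \eqref{dual} gives
$N_n(f_n)=N_n(f)\to1$ and $N_{n-1}(f_n)=\eps_{n-1}$. Thus $f_n$ is small on
$I_{n-1}$, while $f$ is small on $B_{n-1}$. The Cauchy--Schwarz inequality on
these two intervals gives $|N_n(f,f_n)|\le2\sqrt{\eps_{n-1}}\to0$. So there is
$n_0$ such that for all $n\ge n_0$ we have $\eps_n<\frac12$ and
\begin{equation}\label{N}
N_n(xf+yf_n)\ge\tfrac12(x^2+y^2),\qquad x,y\in\R .
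\end{equation}
In particular $(f,f_n)$ is a basis of $V$.

This basis is exactly orthogonal for $Q_n$. Indeed, $J_n$ exchanges $f$ and $f_n$
and changes the sign of $Q_n$. So $Q_n(f,f_n)=0$ and $Q_n(f_n)=-q_n$, that is,
\begin{equation}\label{Q}
Q_n(xf+yf_n)=(x^2-y^2)\,q_n .
\end{equation}

For $n\ge n_0$, write $f_{n+1}=x_nf+y_nf_n$. Since $\sigma_{n+1}$ exchanges $I_n$
and $B_n$, relations \eqref{dual}, \eqref{N} and \eqref{Q} give
\begin{gather*}
x_n^2+y_n^2\le2N_n(f_{n+1})=2\eps_n,\\
q_{n+1}-q_n=Q_{B_n}(f)=-Q_n(f_{n+1})=(y_n^2-x_n^2)\,q_n .
\end{gather*}
Hence $|q_{n+1}|\ge(1-2\eps_n)|q_n|$. The product $\prod_{n\ge n_0}(1-2\eps_n)$ is
positive and $q_n\to0$, so $q_{n_0}=0$.

By \eqref{Q}, the form $Q_n$ vanishes on the whole of $V$ for $n=n_0$. If $g$ has
data $(x,y)$ at the left end of $I_n$, then by \eqref{prop}
\[
Q_n(g)=\big(a_nx+|I_n|\,b_ny\big)\big(|I_n|^{-1}c_nx+d_ny\big)-xy .
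\]
The coefficient of $xy$ is $a_nd_n+b_nc_n-1=2b_nc_n$. So $b_nc_n=0$ and
$\lambda\in Z$.
\end{proof}

\end{document}
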